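\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}{Question}

\newcommand{\dep}{\operatorname{dp}_\infty}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\shi}{\operatorname{Shi}}

\title[Medium Shi arrangements and convexity]{Medium Shi arrangements and convexity of low elements in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, low elements, Shi arrangements, Garside shadows, convexity}
\subjclass[2020]{Primary 20F55; secondary 05E16; 51F15}

\begin{document}

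\begin{abstract}
Dyer, Fishel, Hohlweg and Mark proved that the $m$-low elements of a Coxeter group are the minimal elements of the regions of its $m$-Shi arrangement, and that their inverses form a convex set when $m=0$ or the group is affine. They asked for which groups convexity holds for all $m$, and whether it always holds for a variant called the $m$-medium Shi arrangement.

We answer both questions for all Coxeter systems of finite rank. (1) For every $m$, each region of the $m$-medium Shi arrangement has a minimum, these minima form a finite Garside shadow, and their inverses form a convex set. (2) We give a finite criterion that decides, for each $m$, whether the inverses of the $m$-low elements form a convex set. For an irreducible system this happens for all $m$ if the system is finite, affine or universal, and for only finitely many $m$ otherwise.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
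\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Phi^+$ be its set of positive roots. The hyperplanes $H_\beta$, $\beta\in\Phi^+$, cut the Tits cone into chambers $C_w$, $w\in W$. We call a subset of $W$ {\em convex} if the union of the corresponding chambers is convex, and we write $X^{-1}=\{w^{-1}\mid w\in X\}$.

The hyperplanes that separate $H_\beta$ from $C_e$ can be counted in two ways. Their number is the {\em dominance-depth} $\dep(\beta)$. The largest size of a family of pairwise parallel ones is what we call the {\em chain-depth} $\ch(\beta)$. For $m\in\mathbb N$, the sets of {\em $m$-small} and of {\em $m$-medium} roots are
$$
\Sigma_m=\{\beta\in\Phi^+\mid\dep(\beta)\leq m\}\quad\subseteq\quad\Sigma'_m=\{\beta\in\Phi^+\mid\ch(\beta)\leq m\}.
$$
Their hyperplanes form the {\em $m$-Shi arrangement} $\shi_m(W,S)$ and the {\em $m$-medium Shi arrangement} $\shi'_m(W,S)$. An element of $W$ is {\em $m$-low} (resp. {\em $m$-medium-low}) if its inversion set is spanned by the $m$-small (resp. $m$-medium) roots in it. These elements form the sets $L_m\subseteq L'_m$. The two families of notions agree if $m=0$ or if $W$ is affine.

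Dyer, Fishel, Hohlweg and Mark~\cite[Theorems~1.1--1.3]{DFHM} proved that $L_m$ is the set of minimal elements of the regions of $\shi_m(W,S)$, and that $L_m^{-1}$ is convex if $m=0$ or if $W$ is affine. They also gave an example in which $L_1^{-1}$ is not convex. This led them to introduce the medium notions and to ask whether their results hold for them \cite[Question~5]{DFHM}. Our first theorem answers this positively. It extends both of their convexity theorems to all $W$ and all $m$.

\begin{thm}\label{thm:A}
Let $(W,S)$ be a Coxeter system of finite rank and $m\in\mathbb N$.
\begin{enumerate}
\item The set $\Sigma'_m$ is finite and bipodal.
\item Each region of $\shi'_m(W,S)$ has a minimum for the right weak order, and the set of these minima is $L'_m$.
\item The set $(L'_m)^{-1}$ is convex.
\item The set $L'_m$ is a finite Garside shadow.
\end{enumerate}
\end{thm}

Our second theorem determines exactly when convexity holds for the $m$-low elements themselves. A {\em spherical pair} is a subset $J\subseteq S$ with $|J|=2$ that generates a finite group $W_J$. We denote the longest element of $W_J$ by $w_J$.

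\begin{thm}\label{thm:B}
Let $m\in\mathbb N$. The set $L_m^{-1}$ is convex if and only if $\dep(w_J(\beta))\geq m$ for every spherical pair $J$ and every $\beta\in\Phi^+$ with $\dep(\beta)=m+1$.
\end{thm}

This condition involves finitely many roots, and it is trivially satisfied for $m=0$. We use it to classify the Coxeter graphs for which $L_m^{-1}$ is convex for all $m$, as asked in \cite[Question~3]{DFHM}. Recall that $(W,S)$ is {\em universal} if $st$ has infinite order for all distinct $s,t\in S$.

\begin{thm}\label{thm:C}
The following are equivalent for a Coxeter system of finite rank.
\begin{enumerate}
\item The set $L_m^{-1}$ is convex for all $m\in\mathbb N$.
\item The set $L_m^{-1}$ is convex for infinitely many $m\in\mathbb N$.
\item Every irreducible component of $(W,S)$ is finite, affine or universal.
\end{enumerate}
In all other cases, the finite set of integers $m$ for which $L_m^{-1}$ is convex can be computed from the Coxeter graph.
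\end{thm}

The finite set in Theorem~\ref{thm:C} can be arbitrarily large, and it need not be an interval: it equals $\{0,2\}$ in Example~\ref{ex:gap}. Question~3 of~\cite{DFHM} also asks, in parentheses, for which graphs convexity holds for {\em some} $m\geq1$. Theorem~\ref{thm:C} decides this for any given graph, and Proposition~\ref{prop:SL} lists the simply laced ones. We do not obtain such a list in general.

The main point in Theorem~\ref{thm:A} is bipodality. We prove it in \S\ref{se:Bip} by an induction along dominance chains. A single configuration obstructs this induction, and an area computation in the hyperbolic plane shows that it is rigid. The other assertions then follow in \S\ref{se:Medium} by the method of~\cite{DFHM}. In \S\ref{se:Criterion} we prove Theorem~\ref{thm:B} by testing convexity on dihedral cosets. To prove Theorem~\ref{thm:C} we must violate the criterion at {\em every} large depth. We do so in \S\ref{se:Indef}, using two elements of consecutive lengths that can be concatenated freely without cancellation. Background is collected in \S\ref{se:Prelim} and examples in \S\ref{se:Ex}.

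\medskip

Here is some context. Minimal elements and convexity were discovered for affine Weyl groups by Shi~\cite{Shi} when $m=0$, and by Thiel~\cite{Th} for all $m$. The finiteness of $\Sigma_m$ is due to Brink and Howlett~\cite{BH} for $m=0$ and to Fu~\cite{Fu} in general; that of $\Sigma'_m$ is stated without proof in~\cite{DFHM}. Bipodality and low elements were introduced in~\cite{DH}, and Dyer~\cite{Dy22} proved that $\Sigma_m$ is bipodal and that $L_m$ is a Garside shadow for all $m$. For $m=0$, Przytycki and Yau~\cite{PY} showed independently that the minimal elements exist and form a Garside shadow. Hohlweg, Nadeau and Williams~\cite[Conjecture~3]{HNW} conjectured convexity for all $m$. To our knowledge, the results of~\cite{DFHM} recalled above were the best known on that conjecture. Finally, every finite Garside shadow yields an automaton for the reduced words~\cite{HNW} and, by a theorem of Dos Santos~\cite{DS}, a biautomatic structure. Both constructions now apply to $L'_m$.

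\section{Roots, dominance and convex sets}\label{se:Prelim}

We refer to \cite{Hu,BB,AB} for the general theory. Throughout, $S$ is finite, $\ell$ is the length function and $m_{st}$ is the order of $st$.

\subsection{Roots and inversion sets}
We use the standard geometric representation $(V,B)$. It has a basis $\Delta=\{\alpha_s\mid s\in S\}$ with $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, and root system $\Phi=W(\Delta)=\Phi^+\sqcup\Phi^-$. The {\em height} $\hgt$ is the linear form equal to $1$ on $\Delta$. A bounded subset of $V$ contains only finitely many roots; see~\cite[\S2]{HLR}.

The {\em inversion set} of $w$ is $\Phi(w)=\Phi^+\cap w(\Phi^-)$. A product $uv$ is {\em reduced} if $\ell(uv)=\ell(u)+\ell(v)$, or equivalently if $\Phi(u^{-1})\cap\Phi(v)=\emptyset$. In this case $u$ is a {\em prefix} and $v$ a {\em suffix} of $uv$, and $\Phi(uv)=\Phi(u)\sqcup u(\Phi(v))$. The {\em right weak order} $\leq_R$ is the prefix order; it corresponds to inclusion of inversion sets. A {\em Garside shadow} is a subset of $W$ that contains $S$ and is closed under suffixes and under those joins for $\leq_R$ that exist.

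The sets of {\em short inversions} and of {\em right descent-roots} of $w$ are
$$
\Phi^1(w)=\{\beta\in\Phi^+\mid\ell(s_\beta w)=\ell(w)-1\}\quad\supseteq\quad\Phi^R(w)=\Phi^+\cap-w(\Delta).
$$
If $\beta=-w(\alpha_r)\in\Phi^R(w)$, then $\Phi(wr)=\Phi(w)\setminus\{\beta\}$. The short inversions span the extreme rays of $\cone(\Phi(w))$, and
\begin{equation}\label{eq:cone}
\Phi(w)=\cone(\Phi^1(w))\cap\Phi;
\end{equation}
see \cite[Proposition~1.4]{Dy94} and \cite[\S3.1]{DFHM}. Thus $w\in L_m$ means $\Phi^1(w)\subseteq\Sigma_m$, and $w\in L'_m$ means $\Phi^1(w)\subseteq\Sigma'_m$.

\subsection{Dominance}
For $\alpha\in\Phi$, the {\em half-space} $X_\alpha$ is $\{w\in W\mid w^{-1}(\alpha)\in\Phi^+\}$. The {\em dominance order} on $\Phi$ is defined by $\alpha\preceq\beta$ if $X_\alpha\subseteq X_\beta$. It is preserved by $W$ and reversed by $\alpha\mapsto-\alpha$. A root dominating a positive root is positive, and inversion sets are lower sets of $(\Phi^+,\preceq)$. In particular a positive root dominates only finitely many positive roots.

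Two roots $\alpha,\beta$ are comparable if and only if $B(\alpha,\beta)\geq1$; see~\cite[Lemma~3.2]{Fu}. We call them {\em parallel} if $|B(\alpha,\beta)|\geq1$, and otherwise we say that they {\em cross}. If $\alpha,\beta\in\Phi^+$ and $B(\alpha,\beta)\leq-1$, then $-\alpha\prec\beta$, so no inversion set contains both. For $\beta\in\Phi^+$, the statistics of the introduction are
\begin{align*}
\dep(\beta)&=|\{\gamma\in\Phi^+\mid\gamma\prec\beta\}|,\\
\ch(\beta)&=\max\{n\mid\text{there is a chain }\gamma_0\prec\dots\prec\gamma_n=\beta\text{ in }\Phi^+\}.
\end{align*}
The sets $\Sigma_m$ are finite~\cite{BH,Fu}, and the roots in $\Sigma_0$ are called {\em small}. By \cite[Proposition~3.3]{DH}, if $\beta\in\Phi^+$ and $B(\beta,\alpha_s)\leq0$, then $\dep(s(\beta))-\dep(\beta)$ equals $1$ if $B(\beta,\alpha_s)\leq-1$ and $0$ otherwise. Applying this along a reduced word gives the following formula.

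\begin{lem}\label{lem:formula}
Let $\beta\in\Phi^+$ and $u\in W$ satisfy $B(\beta,\gamma)\leq0$ for all $\gamma\in\Phi(u^{-1})$. Then $u(\beta)\in\Phi^+$ and
$$
\dep(u(\beta))=\dep(\beta)+|\{\gamma\in\Phi(u^{-1})\mid B(\beta,\gamma)\leq-1\}|.
$$
\end{lem}

The next lemma is essentially known. It will be our way of checking dominance.

\begin{lem}\label{lem:height}
Let $\gamma,\alpha\in\Phi$. Then $\gamma\prec\alpha$ if and only if $B(\gamma,\alpha)\geq1$ and $\hgt(\gamma)<\hgt(\alpha)$.
\end{lem}
\begin{proof}
It suffices to show that $\gamma\prec\alpha$ implies $\hgt(\gamma)<\hgt(\alpha)$. This is clear if the roots have different signs, so after negation we may assume that both are positive. Put $x=B(\gamma,\alpha)\geq1$, $\rho_0=\alpha$, $\rho_1=\gamma$ and
$$
\rho_{i+1}=-s_{\rho_i}(\rho_{i-1})=2x\rho_i-\rho_{i-1}.
$$
Applying $-s_{\rho_i}$ to $\rho_i\prec\rho_{i-1}$ gives $\rho_{i+1}\prec\rho_i$. If $\hgt(\gamma)\geq\hgt(\alpha)$, the recursion shows that $\hgt(\rho_i)$ is nondecreasing. Then $\alpha$ dominates infinitely many positive roots, which is impossible.
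\end{proof}

\subsection{Maximal dihedral reflection subgroups}
For linearly independent roots $\alpha,\beta$, let $\mathcal M_{\alpha,\beta}$ be the {\em maximal dihedral reflection subgroup} generated by the reflections in the roots of the plane $\mathbb R\alpha\oplus\mathbb R\beta$. The positive roots of this plane lie in the cone spanned by two of them, which form the {\em canonical simple system} $\Delta_{\mathcal M_{\alpha,\beta}}$ of this group~\cite{Dy90}. The group is finite if and only if $\alpha$ and $\beta$ cross.

For distinct $\alpha,\beta\in\Phi^+$, write $\alpha\to\beta$ if $\alpha\in\Delta_{\mathcal M_{\alpha,\beta}}$ and $\beta\notin\Delta_{\mathcal M_{\alpha,\beta}}$. A set $A\subseteq\Phi^+$ is {\em bipodal} if $\beta\in A$ and $\alpha\to\beta$ imply $\alpha\in A$. We rely on the following results.

\begin{thm}\label{thm:known}
Let $w\in W$ and $m\in\mathbb N$.
\begin{enumerate}
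\item \cite[Theorem~3.17]{DFHM} For each $\beta\in\Phi^1(w)$ there is a sequence $\beta=\beta_0\to\dots\to\beta_n$, with $n\geq0$ and $\beta_n\in\Phi^R(w)$.
\item \cite[Theorem~4.8]{DFHM} We have $w\in L_m$ if and only if $\Phi^R(w)\subseteq\Sigma_m$.
\item \cite[Corollary~1.7]{Dy22} The set $L_m$ is closed under suffixes.
\end{enumerate}
\end{thm}

\subsection{Convex subsets}
A nonempty subset of $W$ is {\em convex} if it is an intersection of half-spaces. This is the notion used in \cite[\S5.3]{DFHM}. Equivalently, the subset contains every geodesic of the Cayley graph between two of its elements; see~\cite[\S3.6]{AB}. Convexity can be tested locally, by a standard argument.

\begin{lem}\label{lem:local}
Let $X\subseteq W$ be nonempty and closed under prefixes. Then $X$ is convex if and only if, for every spherical pair $J$, the conditions $x\in X$ and $xw_J\in X$ imply $xW_J\subseteq X$.
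\end{lem}
\begin{proof}
The coset $xW_J$ is the union of the two geodesics from $x$ to $xw_J$, so the condition is necessary. Conversely, any $x,y\in X$ are joined by a path in $X$ through $e$. By Tits' solution of the word problem, this path can be turned into any given geodesic from $x$ to $y$ by braid moves and deletions of backtracks. The condition ensures that each move keeps the path inside $X$.
\end{proof}

\section{Bipodality of the medium roots}\label{se:Bip}

The goal of this section is the following theorem.

\begin{thm}\label{thm:bip}
If $\alpha\to\beta$, then $\ch(\alpha)\leq\ch(\beta)$. Hence $\Sigma'_m$ is bipodal for all $m\in\mathbb N$.
\end{thm}

\subsection{Chain-depth and reflections}
We begin with an analogue of a monotonicity property of the depths studied in \cite[\S5]{DH}.

\begin{lem}\label{lem:refl}
If $\alpha,\tau\in\Phi^+$ and $B(\alpha,\tau)\leq0$, then $\ch(\alpha)\leq\ch(s_\tau(\alpha))$.
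\end{lem}
\begin{proof}
Write $\beta=s_\tau(\alpha)=\alpha+a\tau$ with $a\geq0$. We argue by induction on $\ch(\alpha)$, the case $\ch(\alpha)=0$ being trivial. Choose a positive root $\gamma\prec\alpha$ with $\ch(\gamma)=\ch(\alpha)-1$. If $B(\gamma,\tau)\leq0$, then $s_\tau(\gamma)$ is a positive root with $s_\tau(\gamma)\prec\beta$, and $\ch(s_\tau(\gamma))\geq\ch(\gamma)$ by induction. If $B(\gamma,\tau)>0$, then $B(\gamma,\beta)\geq B(\gamma,\alpha)\geq1$ and $\hgt(\gamma)<\hgt(\alpha)\leq\hgt(\beta)$, so $\gamma\prec\beta$ by Lemma~\ref{lem:height}. In both cases $\ch(\beta)>\ch(\gamma)$.
\end{proof}

\subsection{A rigid triangle}
Lemma~\ref{lem:refl} only compares roots in the same $W$-orbit. To pass from one orbit to another we need the next lemma. It is related to the classification of Coxeter decompositions of hyperbolic triangles~\cite{Fe}, but we prove it directly.

\begin{lem}\label{lem:triangle}
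Let $\{\alpha,\tau\}$ be the canonical simple system of a maximal dihedral reflection subgroup of order $2k$, where $4\leq k<\infty$, and let $\beta=s_\alpha(\tau)$. Let $\gamma\in\Phi^+\setminus\{\alpha\}$ be such that $B(\gamma,\alpha)\geq1$ and such that
$$
y=-B(\gamma,\tau)\quad\text{and}\quad z=B(\gamma,\beta)
$$
both lie in the open interval $(0,1)$. Then $y=z$ and $\Delta_{\mathcal M_{\gamma,\tau}}=\{\gamma,\tau\}$.
\end{lem}
\begin{proof}
The form $B$ is positive definite on $P=\mathbb R\alpha\oplus\mathbb R\tau$. Write $\gamma=\bar\gamma+v$ with $\bar\gamma\in P$ and $v\perp P$. Since $B(\bar\gamma,\alpha)\geq1$, we have $B(\bar\gamma,\bar\gamma)\geq1$, with equality only if $\bar\gamma=\alpha$. Hence $B(v,v)\leq0$ and $v\neq0$.

Put $U=P\oplus\mathbb Rv$. If $B(v,v)<0$, let $E$ be the hyperbolic plane given by one sheet of $\{p\in U\mid B(p,p)=-1\}$. If $B(v,v)=0$, let $E$ be the Euclidean plane $\{f\in U^*\mid f(v)=1\}$. Each root in $U$ acts on $E$ as the reflection in a line, its {\em mirror}. The mirrors of two linearly independent roots $\rho,\rho'$ meet if and only if these roots cross. They then meet at the angle $\arccos|B(\rho,\rho')|$, and the mirrors through their common point are those of $\mathcal M_{\rho,\rho'}$.

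The roots whose mirrors meet a given compact set form a bounded, hence finite, subset of $U$. So the mirrors are those of a discrete reflection group, and they cut $E$ into congruent convex {\em tiles}. At a point lying on exactly $j\geq2$ mirrors, the tiles have the angle $\pi/j$.

The mirrors of $\tau,\beta,\gamma$ meet pairwise and are not concurrent, so they bound a compact triangle $T$. Let $O$ be its vertex on the mirrors of $\tau$ and $\beta$, and $Q$ its vertex on those of $\tau$ and $\gamma$. The mirror of $\alpha$ passes through $O$ and bisects an angle $2\pi/k$ between the mirrors of $\tau$ and $\beta$. It misses the mirror of $\gamma$, so it does not enter $T$. Hence the angle of $T$ at $O$ is $(k-2)\pi/k\geq\pi/2$. The other two angles are therefore acute, and equal to $\arccos y$ (at $Q$) and $\arccos z$.

We claim that $y=z=\cos(\pi/n)$, where $n$ is the number of mirrors through $Q$. This proves the lemma, because two positive roots at the angle $\pi-\pi/n$ in a dihedral root system with $n$ positive roots are its simple roots.

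If $E$ is Euclidean, then $\bar\gamma=\alpha$ and $y=z=\cos(\pi/k)$. So $k$ divides $n$. The tiles are compact, whence $n\leq6$ by the crystallographic restriction, and $n=k$.

Suppose that $E$ is hyperbolic. The triangle $T$ is a union of at least $k-2\geq2$ tiles, and
$$
\operatorname{area}(T)=2\pi/k-\arccos y-\arccos z<\pi/2.
$$
So a tile has area less than $\pi/4$. It has one angle $\pi/k\leq\pi/4$ and no obtuse angle, so with four or more sides its area would be at least $\pi/4$. Thus the tiles are triangles, with angles $\pi/k$, $\pi/p$, $\pi/p'$, where $2\leq p\leq p'$. Each angle of $T$ is at least the smallest angle of a tile. Since $\operatorname{area}(T)>0$, this smallest angle is less than $\pi/k$, so it is $\pi/p'$ and $p'>k$. Using $k\geq4$ and $p\geq2$, we get
$$
2\Big(\frac1k-\frac1{p'}\Big)\leq(k-2)\Big(1-\frac1k-\frac1p-\frac1{p'}\Big)\leq\frac{\operatorname{area}(T)}{\pi}\leq2\Big(\frac1k-\frac1{p'}\Big).
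$$
Equality in the last inequality means $\arccos y=\arccos z=\pi/p'$. As no tile has a smaller angle, $n=p'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bip}}

\begin{prop}\label{prop:step}
Let $\{\alpha,\tau\}$ be the canonical simple system of a maximal dihedral reflection subgroup, with $B(\alpha,\tau)<0$. Then $\ch(\alpha)\leq\ch(s_\alpha(\tau))$.
\end{prop}
\begin{proof}
We use induction on $\ch(\alpha)$, for all such pairs at once, and may assume $\ch(\alpha)>0$. Put $c=-B(\alpha,\tau)$ and $\beta=s_\alpha(\tau)=\tau+2c\alpha$. Since $c\geq1/2$, we have $\hgt(\beta)>\hgt(\alpha)$. If $c\geq1$, then $B(\alpha,\beta)=c\geq1$, so $\alpha\prec\beta$ and we are done.

Otherwise $c=\cos(\pi/k)$ with $k\geq3$. The positive roots of $\mathcal M_{\alpha,\tau}$ are then the unit vectors $\rho_j$ of polar angle $j\pi/k$, $0\leq j<k$, in a Euclidean plane, with $\alpha=\rho_0$, $\beta=\rho_1$ and $\tau=\rho_{k-1}$. If $k$ is odd, the root $\rho=\rho_{(k+1)/2}$ satisfies $B(\alpha,\rho)<0$ and $s_\rho(\alpha)=\beta$, so Lemma~\ref{lem:refl} applies.

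Let $k\geq4$ be even and put $\rho=\rho_{k/2}$, which is orthogonal to $\alpha$. Choose a positive root $\gamma\prec\alpha$ with $\ch(\gamma)=\ch(\alpha)-1$. If $B(\gamma,\rho)<0$, then $s_\rho(\gamma)$ has the same properties, by Lemma~\ref{lem:refl} and because $s_\rho$ fixes $\alpha$. So we may assume $B(\gamma,\rho)\geq0$. Put
$$
x=B(\gamma,\alpha)\geq1,\qquad y=-B(\gamma,\tau),\qquad z=B(\gamma,\beta).
$$
From $\beta-\tau=2c\alpha$ and $\beta+\tau=2\sin(\pi/k)\rho$ we get $y+z=2cx$ and $z\geq y$. If $z\geq1$, then $\gamma\prec\beta$ by Lemma~\ref{lem:height}, and $\ch(\beta)>\ch(\gamma)$ as required.

If $z<1$, then $0<2c-1<y\leq z<1$. By Lemma~\ref{lem:triangle}, $y=z=cx$ and $\{\gamma,\tau\}$ is a canonical simple system. By induction, the positive root $\gamma'=s_\gamma(\tau)=\tau+2cx\gamma$ satisfies $\ch(\gamma')\geq\ch(\gamma)$. Moreover
$$
B(\gamma',\beta)=1-2c^2+2c^2x^2\geq1\quad\text{and}\quad\beta-\gamma'=c\,(\alpha+s_\gamma(\alpha)).
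$$
The last vector has positive height, since $-s_\gamma(\alpha)\prec\gamma\prec\alpha$. Hence $\gamma'\prec\beta$ by Lemma~\ref{lem:height}, and again $\ch(\beta)>\ch(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Write $\Delta_{\mathcal M_{\alpha,\beta}}=\{\alpha,\tau\}$. The root $\beta$ is obtained from $\alpha$ or $\tau$ by a nonempty sequence of steps $\rho\mapsto s_\nu(\rho)$ with $\nu\in\{\alpha,\tau\}$ and $B(\rho,\nu)<0$. The first step produces $s_\tau(\alpha)$ or $s_\alpha(\tau)$. Both have chain-depth at least $\ch(\alpha)$, by Lemma~\ref{lem:refl} and Proposition~\ref{prop:step}. The remaining steps do not decrease the chain-depth, by Lemma~\ref{lem:refl}.
\end{proof}

\section{Medium Shi arrangements and medium-low elements}\label{se:Medium}

Fix $m\in\mathbb N$. Two elements lie in the same region of $\shi'_m(W,S)$ if and only if their inversion sets have the same intersection with $\Sigma'_m$. With Theorem~\ref{thm:bip} in hand, the arguments of \cite[\S4 and \S6]{DFHM} can be adapted as follows.

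\begin{cor}\label{cor:descent}
We have $w\in L'_m$ if and only if $\Phi^R(w)\subseteq\Sigma'_m$.
\end{cor}
\begin{proof}
Combine $\Phi^R(w)\subseteq\Phi^1(w)$, Theorem~\ref{thm:known}(1) and Theorem~\ref{thm:bip}.
\end{proof}

Let $\mathcal B'_m$ be the set of roots $\beta$ for which there is a chain $\gamma_0\prec\dots\prec\gamma_{m+1}=\beta$ with $\gamma_0\in\Delta$. These roots are positive.

\begin{prop}\label{prop:poly}
We have $(L'_m)^{-1}=\bigcap_{\beta\in\mathcal B'_m}X_\beta$.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:descent}, $w\notin L'_m$ if and only if $\Phi(w)$ contains a chain of $m+2$ roots whose top lies in $\Phi^R(w)$. The map $\gamma\mapsto-w^{-1}(\gamma)$ is an order-reversing bijection from $\Phi(w)$ to $\Phi(w^{-1})$, and it sends $\Phi^R(w)$ onto $\Delta\cap\Phi(w^{-1})$. So $w\notin L'_m$ if and only if $\Phi(w^{-1})$ contains a chain of $m+2$ roots whose bottom is simple. Since $\Phi(w^{-1})$ is a lower set, this means that it meets $\mathcal B'_m$.
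\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) Bipodality is Theorem~\ref{thm:bip}. By \cite[Lemma~3]{NR}, there is a bound $K$ on the size of any set of pairwise crossing positive roots. Two distinct positive roots dominated by $\beta$ lie in $\Phi(s_\beta)$, so they are comparable or they cross. If they have the same chain-depth, they cross. Hence $\dep(\beta)\leq K\ch(\beta)$, and $\Sigma'_m\subseteq\Sigma_{Km}$ is finite.

(2) Take an element $u$ of minimal length in a given region. Then $\Phi^R(u)\subseteq\Sigma'_m$, since otherwise some $ur<_Ru$ would lie in the same region. So $u\in L'_m$ by Corollary~\ref{cor:descent}. Conversely, let $u\in L'_m$ and let $w$ be in the region of $u$. Then $\Phi^1(u)\subseteq\Phi(u)\cap\Sigma'_m\subseteq\Phi(w)$, so $u\leq_Rw$ by~\eqref{eq:cone}.

(3) This follows from Proposition~\ref{prop:poly}.

(4) The set $L'_m$ contains $S$, and it is finite by (1) and (2). It is closed under suffixes because $(L'_m)^{-1}$ is convex and contains $e$. Let $z$ be the join of a subset $Y\subseteq L'_m$, and let $u\in L'_m$ be the minimum of the region of $z$. For $y\in Y$ we have $\Phi^1(y)\subseteq\Phi(z)\cap\Sigma'_m\subseteq\Phi(u)$, so $y\leq_Ru$. Thus $z\leq_Ru\leq_Rz$, and $z\in L'_m$.
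\end{proof}

\section{A convexity criterion for the $m$-low elements}\label{se:Criterion}

\subsection{Dominance-depth on a dihedral orbit}
Let $J$ be a spherical pair and let $\Phi_J$ be the root system of $W_J$. The roots of $\Phi_J^+$ are small, and $W_J$ permutes $\Phi^+\setminus\Phi_J$. Call $\beta\in\Phi^+$ {\em $J$-minimal} if $B(\beta,\alpha_s)\leq0$ for both $s\in J$. Such a root is not in $\Phi_J$, and each $W_J$-orbit in $\Phi^+\setminus\Phi_J$ contains one, namely a root of minimal height. The {\em type} of a $J$-minimal root $\beta$ is the pair $(d,q)$, where
$$
d=\dep(\beta)\quad\text{and}\quad q=|\{\gamma\in\Phi^+_J\mid\gamma\text{ is parallel to }\beta\}|.
$$

\begin{lem}\label{lem:orbit}
Let $\beta$ be $J$-minimal of type $(d,q)$. The values of $\dep$ on the orbit $W_J(\beta)$ are $d,d+1,\dots,d+q$, and $\dep(\gamma)+\dep(w_J(\gamma))=2d+q$ for each $\gamma$ in this orbit.
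\end{lem}
\begin{proof}
Lemma~\ref{lem:formula} applies to $\beta$ and each $u\in W_J$. For the first assertion, let $u$ run through the suffixes of a reduced word for $w_J$. For the second, note that $\Phi(u^{-1})$ and $\Phi((w_Ju)^{-1})$ are complementary in $\Phi_J^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
The next statement contains Theorem~\ref{thm:B}.

\begin{thm}\label{thm:crit}
For $m\in\mathbb N$, the following are equivalent.
\begin{enumerate}[(i)]
\item The set $L_m^{-1}$ is not convex.
\item For some spherical pair $J$, there is a $J$-minimal root whose type $(d,q)$ satisfies $d+q/2\leq m<d+q$.
\item For some spherical pair $J$, there is $\beta\in\Phi^+$ with $\dep(\beta)=m+1$ and $\dep(w_J(\beta))<m$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:orbit}, (iii) says that some type satisfies $d\leq m+1\leq d+q$ and $2d+q-(m+1)\leq m-1$. This is equivalent to (ii).

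Let $J$ be a spherical pair, $w\in W$ and $u\in W_J$. Since $u$ permutes $\Phi^+\setminus\Phi_J$, we have $\Phi^R(uw)\setminus\Phi_J=u(\Phi^R(w)\setminus\Phi_J)$. As the roots of $\Phi_J^+$ are small, Theorem~\ref{thm:known}(2) gives
\begin{equation}\label{eq:coset}
uw\in L_m\iff\dep(u(\gamma))\leq m\ \text{ for all }\gamma\in\Phi^R(w)\setminus\Phi_J.
\end{equation}
By Theorem~\ref{thm:known}(3) and Lemma~\ref{lem:local}, (i) holds if and only if there are $J$, $w$ and $u\in W_J$ with $w\in L_m$, $w_Jw\in L_m$ and $uw\notin L_m$.

Assume that these exist. By \eqref{eq:coset}, some $\gamma\in\Phi^+\setminus\Phi_J$ satisfies $\dep(\gamma)\leq m$, $\dep(w_J(\gamma))\leq m$ and $\dep(u(\gamma))>m$. By Lemma~\ref{lem:orbit}, a $J$-minimal root in its orbit has a type with $2d+q\leq2m$ and $d+q>m$. This is (ii).

Conversely, assume (ii). By Lemma~\ref{lem:orbit}, the orbit of the given root contains a root $\gamma$ with $\dep(\gamma)=m$. Then $\dep(w_J(\gamma))=2d+q-m\leq m$, while $\dep(u(\gamma))=d+q>m$ for some $u\in W_J$. Choose $w$ of minimal length with $\gamma\in\Phi(w)$, so that $\Phi^R(w)=\{\gamma\}$. By \eqref{eq:coset}, $w$ and $w_Jw$ are $m$-low and $uw$ is not.
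\end{proof}

\begin{cor}\label{cor:good}
If $(W,S)$ is finite, affine or universal, then $L_m^{-1}$ is convex for all $m\in\mathbb N$.
\end{cor}
\begin{proof}
A universal system has no spherical pair. In the other cases $B$ is positive semidefinite, so parallel roots are equal up to sign modulo the radical of $B$. Hence every type has $q\leq1$, and no integer $m$ satisfies~(ii).
\end{proof}

\section{Convexity in indefinite Coxeter systems}\label{se:Indef}

In \S\ref{ss:remote} and \S\ref{ss:loops} we assume that $(W,S)$ is irreducible and {\em indefinite}, that is, neither finite nor affine.

\subsection{Remote roots}\label{ss:remote}
The first lemma is a form of the strong irreducibility of the geometric representation modulo its radical, which follows from the work of Benoist and de la Harpe~\cite{BdH}. We give an elementary proof. Note that if $|B(\alpha,\beta)|>1$, then $s_\alpha s_\beta$ acts on $\mathbb R\alpha\oplus\mathbb R\beta$ with isotropic eigenvectors and eigenvalues $\lambda^{\pm1}$, where $\lambda>1$.

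\begin{lem}\label{lem:far}
For each finite set $F\subseteq\Phi$ there is $\beta\in\Phi^+$ such that $|B(\beta,\gamma)|>1$ for all $\gamma\in F$.
\end{lem}
\begin{proof}
Choose positive roots $\beta_i$ with $\hgt(\beta_i)\to\infty$ such that $\beta_i/\hgt(\beta_i)$ converges to a vector $u$. Then $u$ is a nonzero vector of $\cone(\Delta)$. It is not in the radical of $B$, since otherwise $B$ would be positive semidefinite by the Perron--Frobenius theorem. It suffices to find $w\in W$ with $B(w(u),\gamma)\neq0$ for all $\gamma\in F$, because one of $\pm w(\beta_i)$ then works for large $i$. By irreducibility, the orbit of any root spans $V$. This proves the lemma when $|F|=1$.

We claim that $W_0(\gamma)$ spans $V$ for each root $\gamma$ and each subgroup $W_0$ of finite index. Let $V_0$ be this span. By irreducibility, it is enough to show that if $\gamma_1\in V_0$ and $\rho$ are roots with $B(\gamma_1,\rho)\neq0$, then $\rho\in V_0$. By the case $|F|=1$, there is a root $\gamma'$ with $|B(\gamma_1,\gamma')|>1$. Some positive power $g$ of $s_{\gamma_1}s_{\gamma'}$ lies in $W_0$, and
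$$
B(g^n(\gamma_1),\rho)=a\lambda^n+b\lambda^{-n}\qquad(n\in\mathbb Z)
$$
with $\lambda>1$ and $a+b\neq0$. So some root $\gamma_2=g^n(\gamma_1)\in V_0$ satisfies $|B(\gamma_2,\rho)|>1$. If $g'\in W_0$ is a positive power of $s_{\gamma_2}s_\rho$, then $\gamma_2$ and $g'(\gamma_2)$ span $\mathbb R\gamma_2\oplus\mathbb R\rho$. Hence $\rho\in V_0$, which proves the claim.

Now suppose that $W(u)\subseteq\bigcup_{\gamma\in F}\gamma^\perp$. By Noetherianity, there is a smallest finite union of linear subspaces containing $W(u)$. The group $W$ permutes the maximal subspaces of this union, so one of them, $E$, is stable under a subgroup $W_0$ of finite index. Also $E\subseteq\gamma^\perp$ for some $\gamma\in F$. Thus $E$ is orthogonal to $W_0(\gamma)$, hence to $V$. But $E$ meets $W(u)$ by minimality, so $u$ lies in the radical, a contradiction.
\end{proof}

Call a positive root {\em remote} if it is parallel to every small root.

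\begin{lem}\label{lem:extend}
For each $y\in W$ there is a remote root $\beta$ such that $B(\beta,\gamma)<-1$ for all $\gamma\in\Phi(y^{-1})$.
\end{lem}
\begin{proof}
We first prove the following by induction on $\ell(y)$: for each finite $F\subseteq\Phi$, there is $\rho\in\Phi^+$ with $|B(\rho,\gamma)|>1$ for $\gamma\in F$ and $B(\rho,\gamma)>1$ for $\gamma\in\Phi(y)$.

For $y=e$ this is Lemma~\ref{lem:far}. Let $y=sy'$ be reduced with $s\in S$, so that $\Phi(y)=\{\alpha_s\}\sqcup s(\Phi(y'))$. Let $\rho'$ be given by induction for $y'$ and $F\cup s(F)\cup\{\alpha_s\}$. If $B(\rho',\alpha_s)<-1$, then $\rho=s(\rho')$ works. If $B(\rho',\alpha_s)>1$, we check that $\rho=\rho'$ works. Let $\gamma\in\Phi(y')$. If $B(\gamma,\alpha_s)\leq0$, then $B(\rho',s(\gamma))\geq B(\rho',\gamma)>1$. If $B(\gamma,\alpha_s)>0$, then
$$
y'^{-1}(s(\gamma))=y'^{-1}(\gamma)-2B(\gamma,\alpha_s)\,y'^{-1}(\alpha_s)
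$$
is negative. So $s(\gamma)\in\Phi(y')$, and again $B(\rho',s(\gamma))>1$.

Now take $F=y(\Sigma_0)$. Since $B(\rho,\rho)=1$, we have $\rho\notin\Phi(y)$. So $\beta=y^{-1}(\rho)$ is positive, and it is remote. The required inequalities follow from $\Phi(y^{-1})=-y^{-1}(\Phi(y))$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $x,y,z\in W$. Assume that $\Phi(x)$ contains a remote root $\beta$ and that $yx$ is a reduced product. Then:
\begin{enumerate}
\item $\dep(y(\beta))=\dep(\beta)+\ell(y)$;
\item if $xz$ is a reduced product, then so is $yxz$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma\in\Phi(y^{-1})$ and choose a small root $\gamma_0\preceq\gamma$. Then $\gamma_0\in\Phi(y^{-1})$, so $\gamma_0\notin\Phi(x)$ and $\gamma_0\not\preceq\beta$. Also $\beta\not\prec\gamma_0$, because $\gamma_0$ is small. Since $\beta$ is remote, we must have $B(\beta,\gamma_0)\leq-1$. Thus $-\beta\prec\gamma_0\preceq\gamma$, and $B(\beta,\gamma)\leq-1$. Now (1) follows from Lemma~\ref{lem:formula}. For (2), the set $\Phi(xz)$ contains $\beta$, so it contains no such $\gamma$.
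\end{proof}

\subsection{Two elements of consecutive lengths}\label{ss:loops}
The next proposition is an aperiodicity statement for the automaton of reduced words of~\cite{BH}. Kolpakov and Talambutsa~\cite{KT} proved statements of this kind for Coxeter graphs spanned by edges labelled $\infty$. We use short inversions instead.

\begin{prop}\label{prop:loops}
Let $\alpha$ be a remote root. There are $g,a,b\in W$ such that $\alpha\in\Phi(g)$, the element $g$ is a prefix of both $a$ and $b$, the products $ag$ and $bg$ are reduced, and $\ell(a)=\ell(b)+1$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:extend}, there is a remote root $\alpha'$ with $B(\alpha',\gamma)<-1$ for all $\gamma\in\Phi(s_\alpha)$. In particular $B(\alpha,\alpha')<-1$. Moreover $\Phi(s_\alpha)\cap\Phi(s_{\alpha'})=\emptyset$, so the products $s_\alpha s_{\alpha'}$ and $s_{\alpha'}s_\alpha$ are reduced. Put $g=s_\alpha s_{\alpha'}$. By Lemma~\ref{lem:glue}(2), $\ell(g^n)=n\ell(g)$ for all $n\geq0$. Hence $\Phi(g^n)$ is the disjoint union of the sets $g^i(\Phi(g))$, $0\leq i<n$.

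Let $\Pi=\mathbb R\alpha\oplus\mathbb R\alpha'$. Then $V=\Pi\oplus\Pi^\perp$, and $g$ is the identity on $\Pi^\perp$ and has eigenvalues $\lambda^{\pm1}$ on $\Pi$, with $\lambda>1$. Write $\gamma=\gamma_++\gamma_-+\gamma_0$ for the decomposition of $\gamma\in\Phi(g)$ along the eigenvalues $\lambda,\lambda^{-1},1$. For $n\geq1$, the roots $g^n(\gamma)$ are positive and distinct, and the roots $g^{-n}(\gamma)$ are negative and distinct. Both sequences are therefore unbounded, so $\gamma_+\neq0\neq\gamma_-$. Since $\gamma_\pm=\lim\lambda^{-n}g^{\pm n}(\gamma)$, we obtain
$$
\hgt(\gamma_+)>0>\hgt(\gamma_-)\qquad\text{for all }\gamma\in\Phi(g).
$$

We claim that, for some $n\geq1$, the element $g^{2n+1}$ has a short inversion outside $\Phi(g)\cup g^{2n}(\Phi(g))$. Suppose not, and fix $\gamma\in\Phi(g)$. Applying \eqref{eq:cone} to $g^n(\gamma)\in\Phi(g^{2n+1})$, we can write, for each $n\geq1$,
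$$
\gamma=\sum_{\delta\in\Phi(g)}\big(p_{\delta,n}\,g^n(\delta)+q_{\delta,n}\,g^{-n}(\delta)\big),\qquad p_{\delta,n},\,q_{\delta,n}\geq0.
$$
Comparing the heights of the components for $\lambda$ gives $p_{\delta,n}=O(\lambda^{-n})$. The components for $\lambda^{-1}$ give $q_{\delta,n}=O(\lambda^{-n})$. So $\gamma_0=\sum_\delta(p_{\delta,n}+q_{\delta,n})\delta_0$ tends to $0$, that is, $\gamma\in\Pi$. Thus $\Phi(g)\subseteq\Pi$. If $s,t$ are the first two letters of a reduced word for $g$, it follows that $\Pi=\mathbb R\alpha_s\oplus\mathbb R\alpha_t$. But $B$ is positive semidefinite on this plane, contradicting $B(\alpha,\alpha')<-1$. This proves the claim.

Spell $g^{2n+1}$ using $2n+1$ copies of a reduced word for $g$. By the claim, some letter outside the first and last copies can be deleted so that the word stays reduced. This gives a reduced product $ghg$ of length $(2n+1)\ell(g)-1$. Take $a=g^{2n}$ and $b=gh$.
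\end{proof}

\begin{thm}\label{thm:cofinite}
Let $(W,S)$ be irreducible, indefinite and not universal. Then $L_m^{-1}$ is not convex for all sufficiently large $m$.
\end{thm}
\begin{proof}
Choose a spherical pair $J$ and put $k=\ell(w_J)\geq2$. By Lemma~\ref{lem:extend}, there is a remote root $\alpha$ with $B(\alpha,\gamma)<-1$ for all $\gamma\in\Phi_J^+$. Let $g,a,b$ be as in Proposition~\ref{prop:loops}, and put $N=\ell(a)$.

Let $y=y_1\cdots y_j$ with each $y_i\in\{a,b\}$. By Lemma~\ref{lem:glue}(2) and induction on $j$, the product $y_1\cdots y_jg$ is reduced and has $g$ as a prefix. In particular $\alpha\in\Phi(yg)$. So $\Phi(yg)\cap\Phi_J^+=\emptyset$, and the product $w_Jyg$ is reduced as well. Put $\beta=w_Jy(\alpha)$. By Lemma~\ref{lem:glue}(1) with $x=g$,
$$
\dep(\beta)=\dep(\alpha)+\ell(y)+k\quad\text{and}\quad\dep(w_J(\beta))=\dep(\alpha)+\ell(y).
$$
By Theorem~\ref{thm:crit}(iii), $L_m^{-1}$ is not convex for $m=\dep(\alpha)+\ell(y)+k-1$. Since $a$ and $b$ have lengths $N$ and $N-1$, the length $\ell(y)$ takes every value at least $(N-1)(N-2)$. So convexity fails for all
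\begin{equation}\label{eq:bound}
m\geq\dep(\alpha)+k-1+(N-1)(N-2).\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
The set $L_m$ is the product of the corresponding sets for the irreducible components of $(W,S)$. A product of nonempty sets is convex if and only if each factor is. So (3) implies (1) by Corollary~\ref{cor:good}, (1) trivially implies (2), and (2) implies (3) by Theorem~\ref{thm:cofinite}.

For the last assertion, note that the conditions imposed on $\alpha,g,a,b$ are decidable. These data can therefore be found by exhaustive search, and they give the bound~\eqref{eq:bound}. Each of the finitely many smaller values of $m$ is decided by Theorem~\ref{thm:B}.\qed

\section{Examples}\label{se:Ex}

We now compute the set $\mathcal C(W,S)=\{m\in\mathbb N\mid L_m^{-1}\text{ is convex}\}$ in some cases, using Theorem~\ref{thm:crit}(ii). We use the fact that two walls of the Cayley graph cross if and only if they pass through a common polygon $wW_J$, with $J$ a spherical pair. If $m_{rt}=\infty$, we put $\beta_n=(n+1)\alpha_r+n\alpha_t$ for $n\geq0$. This root satisfies $\dep(\beta_n)=n$ and $B(\beta_n,\alpha_t)=-1$.

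\begin{ex}\label{ex:free}
Let $S=\{r,s,t\}$, with $m_{st}=k<\infty$ and $m_{rs}=m_{rt}=\infty$. The only spherical pair is $J=\{s,t\}$. The walls of $W_J$ meet no other polygon, so every $J$-minimal root has $q=k$. The roots $\beta_n$ realize all values of $d$. Hence
$$
\mathcal C(W,S)=\{m\in\mathbb N\mid 2m<k\}.
$$
The counterexample in \cite[\S6.4]{DFHM} is the case $k=2$, $m=1$. The same roots show that $\mathcal C(W,S)=\{0\}$ for every irreducible right-angled system that is not universal, since its graph contains this one with $k=2$.
\end{ex}

\begin{ex}\label{ex:gap}
Let $S=\{r,s,t\}$, with $m_{st}=3$, $m_{rs}=7$ and $m_{rt}=\infty$. We show that $\mathcal C(W,S)=\{0,2\}$.

For $J=\{s,t\}$, the root $\beta_0$ has type $(0,2)$, and $\beta_n$ has type $(n,3)$ for $n\geq1$. This excludes $m=1$ and all $m\geq3$. To have $2\in\mathcal C(W,S)$, we must rule out the types $(0,3)$, $(0,4)$ and $(1,2)$.

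The Cayley graph is a tree of hexagons and $14$-gons, glued along the edges labelled $s$. Opposite edges of these polygons have different labels, so each wall meets exactly two polygons, and these are adjacent. Let $J,J'$ be the two spherical pairs, in either order. Lemma~\ref{lem:formula} gives $\Sigma_0=\Phi^+_J\cup\Phi^+_{J'}$. Thus a $J$-minimal root has $d=0$ if and only if it lies in $W_J(\Phi_{J'})$, that is, if and only if its wall meets a polygon adjacent to $W_J$. In that case it crosses exactly one root of $\Phi_J^+$, and otherwise it crosses none. So the possible types are $(0,2)$, $(0,6)$, and $(d,3)$, $(d,7)$ with $d\geq1$.
\end{ex}

\begin{prop}\label{prop:SL}
Let $(W,S)$ be irreducible and indefinite, with $m_{st}\leq3$ for all $s,t\in S$. Then $\mathcal C(W,S)=\{0,1\}$ if the Coxeter graph is complete, and $\mathcal C(W,S)=\{0\}$ otherwise.
\end{prop}
\begin{proof}
The graph has a connected induced subgraph $I\neq S$ of affine type. Let $\delta=\sum_{i\in I}n_i\alpha_i$ be its minimal imaginary root; the $n_i$ are positive integers. For $s\in I$ and $n\geq1$, the root $n\delta-\alpha_s$ has dominance-depth $n-1$, and $B(n\delta-\alpha_s,\alpha_s)=-1$.

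Suppose that the graph is not complete. We can then choose $I$ and $r\notin I$ so that $r$ is adjacent to a vertex $t\in I$ and not adjacent to a vertex $s\in I$. Indeed, if the graph has no triangle, any $I$ and any neighbour $r$ of $I$ will do. Otherwise take a maximal clique of size at least $3$, a neighbour $r$ of it, and a suitable triangle $I$ inside the clique.

Put $p=-2B(\delta,\alpha_r)$, a positive integer. For $J=\{r,s\}$, the root $n\delta-\alpha_s$ has type $(n-1,2)$ whenever $np\geq2$, and this excludes $m=n$. There remains the case $m=p=1$. Then $B(\delta-\alpha_t,\alpha_r)=0$, so $\delta-\alpha_t$ has type $(0,2)$ for $J=\{r,t\}$. This excludes $m=1$.

Suppose that the graph is complete. Take a triangle $I$, and $s\in I$, $r\notin I$. For $J=\{r,s\}$, the root $n\delta-\alpha_s$ has type $(n-1,3)$, which excludes $m=n+1$ for all $n\geq1$. Only the type $(0,2)$ could exclude $m=1$. The small roots are the simple roots and the sums of two distinct simple roots. For any $J$, those that are $J$-minimal are supported outside $J$, and they have $q=1$ and $q=3$ respectively. So $1\in\mathcal C(W,S)$.
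\end{proof}

The bound \eqref{eq:bound} is much larger than what these examples require, which suggests the following question.

\begin{question}
Let $(W,S)$ be irreducible, indefinite and not universal. Is $\max\mathcal C(W,S)$ bounded by a function of $\min_{s\neq t}m_{st}$ alone?
\end{question}

\end{document}
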